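\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\we}{\wedge}
\newcommand{\dc}{dd^c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness and stability for $(n-1)$-psh functions]
{Uniqueness and stability in the degenerate Monge--Amp\`ere equation
for $(n-1)$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

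\begin{document}

\begin{abstract}
We show that weak solutions of the Monge--Amp\`ere equation for
$(n-1)$-plurisubharmonic functions on a compact K\"ahler or astheno-K\"ahler
manifold are unique up to an additive constant. The density may be unbounded
and may vanish on a large set. The operator is not in divergence form, and we
rely instead on a Hodge index theorem for currents dual to the equation. We also
obtain uniform stability, and an example shows that the assumption on the metric
cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Balanced and Gauduchon metrics are defined by linear conditions on the
$(n-1)$-st power of the metric. To prescribe their volume forms one therefore
deforms an $(n-1,n-1)$-form. Let $X$ be a compact connected complex manifold of
dimension $n\geq3$ with Hermitian metrics $\om$ and $\om_0$. The resulting
equation, which goes back to Fu, Wang and Wu \cite{FWW}, is
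\begin{equation}\label{MA}
\begin{gathered}
\det\big(\om_0^{n-1}+\dc u\we\om^{n-2}\big)=g^n\det\big(\om^{n-1}\big),\\
\om_0^{n-1}+\dc u\we\om^{n-2}\geq0.
\end{gathered}
\end{equation}
Functions satisfying the second line are called $(n-1)$-plurisubharmonic. The
deformation preserves the balanced condition if $\om$ is K\"ahler. It preserves
the Gauduchon condition if $\om$ is astheno-K\"ahler in the sense of Jost and Yau
\cite{JY}, that is, if
\begin{equation}\label{AK}
\dc\om^{n-2}=0.
\end{equation}

For smooth positive data the equation was solved by Tosatti and Weinkove, first
for K\"ahler $\om$ \cite{TW2} and then in general \cite{TW3}:

\begin{theorem}\label{TW}
For every smooth $g>0$ there are a unique constant $c>0$ and a unique smooth $u$
with $\sup_Xu=0$ which solves \eqref{MA} with $cg$ in place of $g$.
\end{theorem}

Uniform estimates for equations of this kind survive under integral bounds on $g$
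(see Guo and Phong \cite{GP}), so one can let $g$ degenerate and pass to weak
solutions. The following problem then arises. If two weak solutions have the same
$g$, must they differ by a constant? Without this, the limit of the metrics given
by Theorem \ref{TW} could depend on the approximation, and even on the choice of a
subsequence.

For the usual Monge--Amp\`ere equation on a K\"ahler manifold the answer is
known. It is due to Calabi \cite{Ca} for smooth metrics, to B\l ocki \cite{Bl} for
bounded potentials and to Dinew \cite{Di} for potentials of full mass. Dinew and
Lu \cite{DL} treated the complex Hessian equations. All these proofs depend on the
operator being a wedge product of closed forms.

On Hermitian manifolds Ko\l odziej and Nguyen \cite{KN2} proved uniqueness for the
Monge--Amp\`ere equation with $L^p$ densities bounded away from zero. There one
can still integrate by parts, at the cost of torsion terms.

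The operator in \eqref{MA} is not a wedge product, even if $\om=\om_0$ is
K\"ahler. The closest result on it that we know is due to Cheng and Xu \cite{CX}.
For a class of concave equations containing \eqref{MA} they constructed viscosity
solutions with positive continuous right hand side. They proved uniqueness when
the right hand side is strictly increasing in $u$. When it does not depend on $u$,
they reduced uniqueness to a strict monotonicity property of the constant $c$,
which was left open. Uniqueness and stability are also among the open problems on
the degenerate Gauduchon equation listed in \cite{DG}.

We settle the problem for \eqref{MA} under the assumption \eqref{AK}, with no
lower bound on $g$. Weak solutions are defined in the next section. They include
all continuous viscosity solutions with continuous $g$.

\begin{theorem}\label{main}
Assume that $\om$ is K\"ahler or, more generally, satisfies \eqref{AK}. Let $q>n$
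and $0\leq g\in L^q(X)$. Then any two weak solutions of \eqref{MA} differ by a
constant.
\end{theorem}

No condition is put on $\om_0$. The same argument gives stability:

\begin{theorem}\label{stability}
Assume \eqref{AK} and let $q>n$. For all $B,\varepsilon>0$ there is $\delta>0$ with
the following property. If $u,v$ are weak solutions with densities $g,g'$ such that
$$\sup_Xu=\sup_Xv=0,\qquad \|g\|_q,\ \|g'\|_q\leq B,\qquad \|g-g'\|_1\leq\delta,$$
then $\sup_X|u-v|\leq\varepsilon$.
\end{theorem}

We prove both theorems for every concave operator which dominates the
$2$-Hessian operator (Definition \ref{operator}). Without \eqref{AK} uniqueness
fails for \eqref{MA} in every dimension $n\geq3$, even among smooth solutions
(Observation \ref{example}). We do not solve the problem of \cite{CX} for all the
operators considered there; see Observation \ref{open}.

As in Ko\l odziej \cite{Ko2} and Dinew \cite{Di}, we compare $u$ with
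$(1-t)v+t\rho$, where $\rho$ solves an auxiliary equation whose right hand side is
large on a superlevel set of $v-u$. In those papers $\rho$ is obtained by
redistributing a fixed total mass, and here there is no such invariant. Our main
step is to show that, of any two disjoint compact sets, at least one carries
functions $\rho$ with arbitrarily large $2$-Hessian. Otherwise the two sets would
support orthogonal currents of positive self-intersection, which the Hodge index
theorem forbids.

\section{Preliminaries}

We assume \eqref{AK} everywhere except in Observation \ref{example}. We put
$\dc=i\partial\bar\partial$ and $\alpha_u=\alpha+\dc u$. Volumes, norms and
integrals of functions refer to the probability measure $\om^n/\int_X\om^n$. We
fix exponents $n<s<q<\infty$.

In an $\om$-unitary frame a real $(1,1)$-form $\alpha$ is a Hermitian matrix. Let
$\tau(\alpha)$ be the mean of its eigenvalues and
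$\alpha^0=\alpha-\tau(\alpha)\om$. The pairing
\begin{equation}\label{lorentz}
\lp\alpha\beta:=\frac{\alpha\we\beta\we\om^{n-2}}{\om^n}
=\tau(\alpha)\tau(\beta)-\frac{\tr(\alpha^0\beta^0)}{n(n-1)}
\end{equation}
is Lorentzian. Its forward cone and the corresponding length are
$$\cC:=\{\alpha\ |\ \tau(\alpha)\geq0,\ \lp\alpha\alpha\geq0\},\qquad
S(\alpha):=\lp\alpha\alpha^{1/2}.$$
Thus $S^2$ is the normalized $2$-Hessian operator. For $\alpha,\beta\in\cC$ one has
\begin{equation}\label{cone}
\lp\alpha\beta\geq S(\alpha)S(\beta),\quad S(\alpha+\beta)\geq S(\alpha)+S(\beta),
\quad S(\alpha)\leq\tau(\alpha),\quad|\alpha|\leq n\tau(\alpha).
\end{equation}
Semipositive forms belong to $\cC$, and for them Maclaurin's inequality gives
\begin{equation}\label{maclaurin}
S(\alpha)\geq(\alpha^n/\om^n)^{1/n}.
\end{equation}

\begin{definition}\label{operator}
Let $\Gamma$ be a closed convex cone of Hermitian matrices with
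$\cC\subset\Gamma\subset\{\tau\geq0\}$. Let $F:\Gamma\to[0,\infty)$ be continuous,
concave and homogeneous of degree one, and let $\Gamma$ and $F$ be invariant under
unitary conjugation. We say that $F$ dominates the $2$-Hessian if $F\geq S$ on
$\cC$.
\end{definition}

Such an $F$ satisfies $F(\alpha+\beta)\geq F(\alpha)+F(\beta)$ on $\Gamma$, and in
particular it is nondecreasing. We fix such an operator and a smooth real
$(1,1)$-form $\chi$, not necessarily closed, with values in the interior of
$\Gamma$. The equation we study is
\begin{equation}\label{eq}
\chi_u\in\Gamma,\qquad F(\chi_u)=g.
\end{equation}
After multiplying $\chi$, $u$ and $g$ by a large constant we may and do assume that
\begin{equation}\label{norm}
\chi-2\om\in\Gamma.
\end{equation}

\begin{lemma}\label{reduction}
Equation \eqref{MA} is of the form \eqref{eq}.
\end{lemma}

\begin{proof}
If $\alpha$ has eigenvalues $\lambda_i$, then $\alpha\we\om^{n-2}$ has eigenvalues
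$\mu_i=\frac1{n-1}\sum_{j\neq i}\lambda_j$ with respect to $\om^{n-1}$. Take
$\Gamma=\{\mu_1,\dots,\mu_n\geq0\}$ and $F=(\mu_1\cdots\mu_n)^{1/n}$, and define
$\chi$ by $\chi\we\om^{n-2}=\om_0^{n-1}$. Only the inclusion $\cC\subset\Gamma$ and
the inequality $F\geq S$ need checking. Let $\alpha\in\cC$. Let $\beta$ be diagonal
in the same frame, with eigenvalues $b_i>0$ of product $1$. By \eqref{cone} and
\eqref{maclaurin},
$$\frac1n\sum_i\mu_ib_i=\lp\alpha\beta\geq S(\alpha).$$
This holds for all such $b_i$. Hence all $\mu_i\geq0$, and the infimum of the left
hand side is $F(\alpha)$.
\end{proof}

\begin{definition}\label{weak}
Let $u$ and $g\geq0$ be continuous. We call $u$ a subsolution with density $g$ if
$\chi_\phi(x)\in\Gamma$ and $F(\chi_\phi(x))\geq g(x)$ whenever a $C^2$ function
$\phi$ touches $u$ from above at $x$. We call $u$ a supersolution if
$F(\chi_\phi(x))\leq g(x)$ whenever $\phi$ touches $u$ from below at $x$ and
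$\chi_\phi(x)$ lies in the interior of $\Gamma$. A viscosity solution is a function
with both properties.

For $0\leq g\in L^q$, a weak solution with density $g$ is a uniform limit of
viscosity solutions whose continuous densities tend to $g$ in $L^q$.
\end{definition}

Smooth solutions are viscosity solutions, since $F$ is nondecreasing. Viscosity
solutions are weak solutions.

Three known results will be used. They hold on every compact connected Hermitian
manifold. The first is the solution of the Hessian equation by Sz\'ekelyhidi
\cite{Sz} and Zhang \cite{Zh}.

\begin{theorem}\label{hessian}
Let $a$ and $h$ be smooth positive functions. There are a smooth function $\rho$
and a constant $c>0$ such that $a\om+\dc\rho$ lies in the interior of $\cC$ and
$S(a\om+\dc\rho)=ch$.
\end{theorem}

The second is Gauduchon's theorem \cite{Ga}. Recall that every positive definite
$(n-1,n-1)$-form is the $(n-1)$-st power of a Hermitian metric.

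\begin{theorem}\label{gauduchon}
For every smooth positive definite $(n-1,n-1)$-form $\Omega$ there is a smooth
function $\phi>0$ with $\dc(\phi\,\Omega)=0$.
\end{theorem}

Let $\phi_*$ be such a function for $\Omega=\om^{n-1}$. The elliptic operator
$\Delta f:=\tau(\dc f)$ has index zero and its kernel consists of the constants.
So $\Delta f=h$ is solvable exactly when $\int\phi_*h=0$.

The third result concerns the usual Monge--Amp\`ere equation. In the K\"ahler case
it is Yau's theorem together with Ko\l odziej's estimate \cite{Ko1}. In general,
existence is proved in \cite{TW1}, and the bounds in \cite{DK,KN1}; see also
\cite{GL}.

\begin{theorem}\label{kolodziej}
For $p>1$ there is $C\geq1$ with the following property. For every smooth $f\geq1$
with $\|f\|_p\leq3$ there are a smooth $\psi$ and a constant $c\geq1/C$ such that
$$\om_\psi>0,\qquad\om_\psi^n=cf\om^n,\qquad-C\leq\psi\leq0.$$
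\end{theorem}

\begin{corollary}\label{corrector}
There is $A\geq1$ such that for every continuous $h\geq0$ with $\|h\|_s\leq1/A$ one
can find a smooth $\psi$ with $-A\leq\psi\leq0$, $\om_\psi>0$ and
$S(\om_\psi)\geq h$.
\end{corollary}

\begin{proof}
Take $p=s/n$, $A=C$ and a smooth $f$ with $1+Ch^n\leq f\leq2+Ch^n$. Then use
\eqref{maclaurin}.
\end{proof}

The next lemma is a variant of the standard viscosity comparison argument. We
include the proof because the densities may vanish.

\begin{lemma}\label{comparison}
Let $u$ be a supersolution with continuous density $g$, and $v$ a subsolution with
continuous density $g'$. Let $0<t<1$ and let $\rho$ be smooth. If
$(1-t)v+t\rho-u$ attains its maximum at $x_0$ and $\om_\rho(x_0)\in\cC$, then
$$(1-t)g'+tS(\om_\rho)+t\leq g\quad\text{at }x_0.$$
\end{lemma}

\begin{proof}
Choose holomorphic coordinates centered at $x_0$ and a smooth unitary frame
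$e_1,\dots,e_n$. Put $w=(1-t)v+t\rho-|x|^4$. Let $(x_k,y_k)$ maximize
$w(x)-u(y)-\frac k2|x-y|^2$ for $x,y$ in a small closed ball. By
\cite[Lemma 3.1 and Theorem 3.2]{CIL} we have $x_k,y_k\to x_0$ and
$k|x_k-y_k|^2\to0$. Moreover there are real quadratic forms $M_k$ and $N_k$,
belonging to the closed second order superjet of $w$ at $x_k$ and the closed subjet
of $u$ at $y_k$, such that
$$M_k(\xi)-N_k(\eta)\leq3k|\xi-\eta|^2\quad\text{for all }\xi,\eta.$$

Let $P_k$ and $R_k$ be the matrices, in our frame, of $\chi+M_k^{1,1}$ at $x_k$ and
of $\chi+N_k^{1,1}$ at $y_k$. Here the superscript denotes the complex Hessian part.
Apply the last inequality to $\xi=\sum\zeta_je_j(x_k)$, $\eta=\sum\zeta_je_j(y_k)$
and to $i\xi$, $i\eta$, and add. This gives $P_k\leq R_k+o(1)I$.

Since $v$ is a subsolution,
$$P_k=(1-t)P_k'+t\chi_\rho(x_0)+o(1),\qquad P_k'\in\Gamma,\quad F(P_k')\geq g'(x_k).$$
Therefore
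$$R_k\geq(1-t)P_k'+t(\chi-2\om)(x_0)+t\om_\rho(x_0)+(t-o(1))I.$$
By \eqref{norm}, $R_k$ lies in the interior of $\Gamma$ for large $k$. Superadditivity
and $F\geq S$ now give
$$g(y_k)\geq F(R_k)\geq(1-t)g'(x_k)+tS(\om_\rho(x_0))+t-o(1).$$
It remains to let $k\to\infty$.
\end{proof}

Finally we need an intersection form. The construction follows the Hodge index
theorems of Buchdahl \cite{Bu} and Lamari \cite{La} on surfaces, and of Forn\ae ss
and Sibony \cite{FS} for $\dc$-closed currents of finite energy.

\begin{definition}
Let $\cH$ be the space of real $(1,1)$-currents $\beta$ with
$\dc(\beta\we\om^{n-2})=0$ which can be written as $\beta=\gamma+\dc f$, where
$\gamma$ has $L^2$ coefficients and $f$ is a distribution. We call $\gamma$ a
representative of $\beta$. For $\beta,\beta'\in\cH$ with representatives
$\gamma,\gamma'$ we put
$$Q(\beta,\beta'):=\int\lp\gamma{\gamma'}.$$
\end{definition}

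This is where \eqref{AK} enters. It gives $\dc(\dc f\we\om^{n-2})=0$, so every
representative satisfies $\dc(\gamma\we\om^{n-2})=0$. Hence
$\int\lp\gamma{\dc f}=0$ for smooth $f$, and by density for $f\in W^{2,2}$. Two
representatives of the same current differ by some $\dc f\in L^2$, and then
$f\in W^{2,2}$ by ellipticity of $\Delta$. So $Q$ is well defined. If $\beta$ is
smooth it is its own representative, and $Q(\beta,\beta')$ equals the pairing
$\int\lp\beta{\beta'}$ of a form with a current.

\begin{lemma}\label{hodge}
\begin{enumerate}
\item $Q$ is not positive definite on any two-dimensional subspace of $\cH$.
\item If $\beta\in\cH$ is a sum of two currents with disjoint supports, then both of
them belong to $\cH$.
\item If $\beta,\beta'\in\cH$ have disjoint supports, then $Q(\beta,\beta')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A two-dimensional subspace contains some $\beta\neq0$ whose representative
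satisfies $\int\phi_*\tau(\gamma)=0$. Solve $\Delta f=\tau(\gamma)$ with
$f\in W^{2,2}$. The representative $\gamma-\dc f$ is trace free, so
$Q(\beta,\beta)\leq0$ by \eqref{lorentz}.

(2) and (3). Write $\beta=\gamma+\dc f$. Off $\supp\beta$ we have
$\dc f=-\gamma$, so $f\in W^{2,2}_{loc}$ there. Let $\kappa$ be a smooth function
which is locally constant near $\supp\beta$. Then
$\dc(\kappa\beta\we\om^{n-2})=0$ and
$$\kappa\beta=\big(\kappa\gamma+\kappa\,\dc f-\dc(\kappa f)\big)+\dc(\kappa f).$$
The expression in brackets is in $L^2$ and is supported in $\supp\kappa$. Thus
$\kappa\beta\in\cH$, which proves (2). Taking $\kappa=1$ near $\supp\beta$, we see
that $\beta$ has a representative supported in any given neighborhood of
$\supp\beta$. This proves (3).
\end{proof}

\section{Proofs}

By Lemma \ref{reduction} it is enough to prove both theorems for the equation
\eqref{eq}. The main ingredient is the following statement, which involves neither
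$F$ nor $\chi$.

\begin{proposition}\label{twosets}
Let $K_0,K_1\subset X$ be disjoint compact sets. For at least one $i\in\{0,1\}$ the
following holds: for every $M>0$ there is $\rho\in C^\infty(X)$ with
$$\om_\rho\in\cC\quad\text{and}\quad S(\om_\rho)\geq M\qquad\text{on }K_i.$$
\end{proposition}

\begin{proof}
Choose a smooth $\ell:X\to[0,1]$ equal to $i$ on $K_i$. Put $Z_i=\{\ell=i\}$ and
$\theta=\ell(1-\ell)$. Suppose that the assertion fails for $i=0$. We shall
construct $\beta'\in\cH$, supported in $Z_0$, with $Q(\beta',\beta')>0$.

1. {\it Dual forms.} For $N=1,2,\dots$ use Theorem \ref{hessian} to solve
$$\alpha_N:=(1+N\theta)\om+\dc\rho_N,\qquad S(\alpha_N)=c_N(1-\ell+1/N),$$
with $\alpha_N$ in the interior of $\cC$. On $K_0$ we have $\alpha_N=\om_{\rho_N}$
and $S(\alpha_N)\geq c_N$. By our assumption, $c_N\leq C$ for some $C$ independent
of $N$.

The form $\alpha_N\we\om^{n-2}$ is positive definite, by the proof of Lemma
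\ref{reduction}. Theorem \ref{gauduchon} therefore gives a smooth $\phi_N>0$ such
that $\beta_N:=\phi_N\alpha_N$ satisfies
$$\dc(\beta_N\we\om^{n-2})=0,\qquad\int\tau(\beta_N)=1.$$
In particular $\beta_N\in\cH$. We compute $\int\lp{\alpha_N}{\beta_N}$ in two ways.
The term $\dc\rho_N$ does not contribute to it. On the other hand
$\lp{\alpha_N}{\beta_N}=S(\alpha_N)S(\beta_N)$, because the two forms are
proportional. Hence
$$1+N\int\theta\,\tau(\beta_N)=c_N\int(1-\ell+1/N)S(\beta_N).$$
Since $S\leq\tau$, the right hand side is at most $2C$. We obtain
\begin{equation}\label{dual}
\int\theta\,\tau(\beta_N)\leq\frac{2C}N,\qquad
\int(1-\ell)S(\beta_N)\geq\frac1C-\frac1N.
\end{equation}

2. {\it Passing to the limit.} The numbers
$a_N=\int\phi_*\tau(\beta_N)/\int\phi_*$ are bounded. Solve
$\Delta f_N=\tau(\beta_N)-a_N$ with $\int f_N=0$, and put
$\gamma_N=\beta_N-\dc f_N$. Then $\tau(\gamma_N)=a_N$. Both $\beta_N$ and
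$\gamma_N$ are representatives of $\beta_N$, so
$$\int S(\beta_N)^2=Q(\beta_N,\beta_N)=a_N^2-\frac1{n(n-1)}\int|\gamma_N^0|^2.$$
It follows that $\gamma_N$ and $S(\beta_N)$ are bounded in $L^2$. The forms $\beta_N$
are bounded in $L^1$ by \eqref{cone}. So are the functions $f_N$, because the Green
operator of $\Delta$ is bounded on $L^1$. Along a subsequence,
$$\beta_N\to\beta,\quad f_N\to f\quad\text{as measures},\qquad
\gamma_N\to\gamma,\quad S(\beta_N)\to\sigma\quad\text{weakly in }L^2.$$
Thus $\beta=\gamma+\dc f\in\cH$ and $\sigma\geq0$.

By \eqref{cone} and the first inequality in \eqref{dual}, $\beta$ is supported in
$Z_0\cup Z_1$, and $\sigma=0$ almost everywhere outside this set. The second
inequality then gives
\begin{equation}\label{positive}
\int_{Z_0}\sigma\geq1/C.
\end{equation}
For any smooth form $\alpha$ with values in $\cC$ we have
$\lp\alpha{\beta_N}\geq S(\alpha)S(\beta_N)$, and in the limit
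\begin{equation}\label{limitCS}
\int\lp\alpha\beta\geq\int S(\alpha)\sigma.
\end{equation}

3. {\it Localizing the self-intersection.} Let $\kappa\geq0$ be smooth, equal to $1$
near $Z_0$ and to $0$ near $Z_1$. The current $\beta':=\kappa\beta$ is supported in
$Z_0$. By Lemma \ref{hodge} (2) and (3), $\beta'\in\cH$ and
$Q(\beta,\beta')=Q(\beta',\beta')$. Let $\gamma'$ be a representative of $\beta'$.
For fixed $N$ the form $\beta_N$ is smooth, so \eqref{limitCS} with
$\alpha=\kappa\beta_N$ yields
$$\int\lp{\gamma_N}{\gamma'}=Q(\beta_N,\beta')=\int\lp{\kappa\beta_N}\beta
\geq\int\kappa S(\beta_N)\sigma.$$
The two outer terms converge as $N\to\infty$, by weak convergence in $L^2$. In view
of \eqref{positive} we get
$$Q(\beta',\beta')=Q(\beta,\beta')\geq\int\kappa\sigma^2>0.$$

4. {\it Conclusion.} If the assertion also fails for $i=1$, the same construction
with $1-\ell$ in place of $\ell$ gives $\beta''\in\cH$, supported in $Z_1$, with
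$Q(\beta'',\beta'')>0$. By Lemma \ref{hodge} (3), $Q(\beta',\beta'')=0$. This
contradicts Lemma \ref{hodge} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove a slightly stronger claim, which will be needed again for stability.

\smallskip
{\bf Claim.} {\it Let $u_j,v_j$ be viscosity solutions whose continuous densities
$g_j,g_j'$ are bounded in $L^q$ and satisfy $\|g_j-g_j'\|_1\to0$. If $u_j\to u$ and
$v_j\to v$ uniformly, then $v-u$ is constant.}
\smallskip

The theorem follows from the Claim and Definition \ref{weak}.

Suppose that $w=v-u$ is not constant. After adding a constant to all the $v_j$ we
have $\max w=-\min w=2\delta>0$. Apply Proposition \ref{twosets} to
$$K_0=\{w\geq\delta\},\qquad K_1=\{w\leq-\delta\}.$$
Exchanging the two sequences if necessary, we may assume that its conclusion holds
for $K_0$.

We have $\|(g_j'-M)_+\|_s^s\leq M^{s-q}\|g_j'\|_q^q$. So we can fix $M$ such that
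$\|(g_j'-M)_+\|_s\leq1/(4A)$ for all $j$, where $A$ is the constant of Corollary
\ref{corrector}. Next fix a smooth $\rho$ with $\om_\rho\in\cC$ and
$S(\om_\rho)\geq2M$ on $K_0$. Finally fix $t\in(0,1)$ with
\begin{equation}\label{smallt}
t\big(\sup|v|+\sup|\rho|+A\big)<\delta/4.
\end{equation}

Consider the continuous functions
$$h_j:=2\Big(g_j'+\frac{g_j-g_j'}t-M\Big)_+.$$
By interpolation $\|g_j-g_j'\|_s\to0$, so $\|h_j\|_s\leq1/A$ for large $j$. Let
$\psi_j$ be given by Corollary \ref{corrector} for $h_j$, and put
$\rho_j=(\rho+\psi_j)/2$. On $K_0$ we have $\om_{\rho_j}\in\cC$ and
$S(\om_{\rho_j})\geq M+h_j/2$, by \eqref{cone}. Therefore
\begin{equation}\label{strict}
(1-t)g_j'+tS(\om_{\rho_j})\geq g_j\quad\text{on }K_0.
\end{equation}

By \eqref{smallt}, for large $j$ the function $(1-t)v_j+t\rho_j-u_j$ differs from $w$
by less than $\delta/2$ everywhere. Its maximum is thus attained at a point of $K_0$.
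At that point Lemma \ref{comparison} and \eqref{strict} give $t\leq0$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We use the following lemma, whose proof is given afterwards.

\begin{lemma}\label{compact}
For every $B>0$, the weak solutions with $\sup_Xu=0$ and $\|g\|_q\leq B$ form a
relatively compact subset of $C(X)$.
\end{lemma}

If the theorem were false, there would be normalized weak solutions $u_j,v_j$, with
densities $g_j,g_j'$ bounded in $L^q$, such that $\|g_j-g_j'\|_1\to0$ and
$\sup|u_j-v_j|>\varepsilon$. By Definition \ref{weak} we may take them to be viscosity
solutions with continuous densities. By Lemma \ref{compact}, along a subsequence
$u_j\to u$ and $v_j\to v$ uniformly. The Claim shows that $u-v$ is constant, and the
normalization gives $u=v$. This contradicts $\sup|u-v|\geq\varepsilon$.
\end{proof}

Estimates like Lemma \ref{compact} are known for such equations, see \cite{GP,CX}. We
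give a short proof by the subsolution method of Guedj and Lu \cite{GL}.

\begin{proof}[Proof of Lemma \ref{compact}]
After increasing $B$, it is enough to consider viscosity solutions with continuous
densities. Since $\Gamma\subset\{\tau\geq0\}$, they satisfy $\Delta u\geq-\tau(\chi)$ in
the viscosity sense, hence as distributions \cite{HL}. The normalized solutions
therefore form a relatively compact subset of $L^1$. In particular
$\|u\|_1\leq C_1$.

1. {\it Sets of small volume.} For $t\in(0,1)$ choose $\eta(t)>0$ with
$B\eta(t)^{1/s-1/q}\leq t/A$. Let $u$ be one of our solutions, $v$ any subsolution,
and $E$ a compact set of volume less than $\eta(t)$. We claim that there is
$x\notin E$ with
\begin{equation}\label{outside}
\max_X\big((1-t)v-u\big)\leq(1-t)v(x)-u(x)+tA.
\end{equation}
Take a continuous $\kappa:X\to[0,1]$, equal to $1$ on $E$, whose support has volume
less than $\eta(t)$. By H\"older's inequality, Corollary \ref{corrector} applies to
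$h=\kappa g/t$ and gives a function $\psi$. Let $x$ be a maximum point of
$(1-t)v+t\psi-u$. It satisfies \eqref{outside}. Lemma \ref{comparison} gives
$\kappa g+t\leq g$ at $x$, so $x\notin E$.

2. {\it A uniform bound.} Take $t=1/2$, $v=0$ and $E=\{u\leq\min u+A\}$. Any point
satisfying \eqref{outside} lies in $E$, so the volume of $E$ is at least
$\eta(1/2)$. Hence $u\geq-C_2$, where $C_2=A+C_1/\eta(1/2)$.

3. {\it From $L^1$ to uniform convergence.} Let $u,v$ be two of our solutions with
$\|u-v\|_1<t\eta(t)$. Then $E=\{v-u\geq t\}$ has volume less than $\eta(t)$. Since
$-C_2\leq v\leq0$, inequality \eqref{outside} gives
$$\max_X(v-u)\leq\max_X\big((1-t)v-u\big)\leq t(1+C_2+A).$$
The same holds with $u$ and $v$ exchanged. So every sequence of our solutions which
converges in $L^1$ is uniformly Cauchy.
\end{proof}

\section{Observations and Corollaries}

\begin{corollary}\label{existence}
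Let $0\leq g\in L^q$, $q>n$, be nonzero. There is a unique pair $(c,u)$, with $c>0$
and $\sup_Xu=0$, such that $u$ is a weak solution of \eqref{MA} with density $cg$.
If $g_j>0$ are smooth and tend to $g$ in $L^q$, then the pairs $(c_j,u_j)$ of Theorem
\ref{TW} satisfy $c_j\to c$ and $u_j\to u$ uniformly.
\end{corollary}

\begin{proof}
For the operator of Lemma \ref{reduction}, the inequality of the means gives
$F\leq\tau$. Hence $c_j\int\phi_*g_j\leq\int\phi_*\tau(\chi)$, and the $c_j$ are
bounded. By Lemma \ref{compact}, every subsequence of $(c_j,u_j)$ has a further
subsequence converging to some $(c,u)$, where $c\geq0$ and $u$ is a weak solution
with density $cg$. By Theorem \ref{main} it remains to show that $c$ is unique and
positive.

Suppose that there are weak solutions with densities $cg$ and $c'g$, where $c<c'$.
Approximate them by viscosity solutions $U_j$ and $V_j$ with densities $G_j$ and
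$G_j'$. Choose $t\in(0,1)$ with $(1-t)c'\geq c$. The functions
$h_j=(G_j-(1-t)G_j')_+/t$ tend to $0$ in $L^s$, so for large $j$ Corollary
\ref{corrector} gives functions $\psi_j$. At a maximum point of
$(1-t)V_j+t\psi_j-U_j$, Lemma \ref{comparison} yields the contradiction $t\leq0$. The
same argument with $V_j=0$ and $G_j'=0$ excludes $c=0$.
\end{proof}

\begin{corollary}
Let $\om_0$ be a Gauduchon metric. Let $f_j>0$ be smooth functions which tend to
$f\neq0$ in $L^p$, $p>n-1$. Let $\om_j$ be the Gauduchon metrics with
$\om_j^{n-1}=\om_0^{n-1}+\dc u_j\we\om^{n-2}$ whose volume forms are proportional to
$f_j\om^n$. Then $\om_j^{n-1}$ converges weakly to a current which does not depend on
the approximation of $f$. If $\om$ is K\"ahler, the same holds for balanced metrics.
\end{corollary}

\begin{proof}
Apply Corollary \ref{existence} with $g_j=f_j^{(n-1)/n}$ and $q=pn/(n-1)$.
\end{proof}

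\begin{observation}\label{example}
Assumption \eqref{AK} cannot be dropped. On $\mathbb P^n$, $n\geq3$, there are
Hermitian metrics $\om,\om_0$ and two smooth solutions of \eqref{MA} with the same
density whose difference is not constant. The density vanishes only on two smooth real
hypersurfaces.
\end{observation}

\begin{proof}
Put $m=n-2$. Split the homogeneous coordinates as
$(z',z'')\in\mathbb C^2\times\mathbb C^{n-1}$ and let $r=\log(|z'|^2/|z''|^2)$. Where
$r$ is finite, the semipositive forms
$$\eta_1=\dc\log|z'|^2,\qquad\eta_2=\dc\log|z''|^2,\qquad
\eta_3=i\partial r\we\bar\partial r$$
have ranks $1,m,1$, and their sum is positive definite. So they split the tangent
space into three blocks. Let $\om$ be a Hermitian metric on $\mathbb P^n$ with
$$\om=\frac{\eta_1}{3m+r}+\frac{\eta_2}3+\eta_3\quad\text{near }W:=\{|r|\leq5/4\}.$$
For a function $w=w(r)$ we have $\dc w=w'\eta_1-w'\eta_2+w''\eta_3$. Hence on $W$ the
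eigenvalues of $(n-1)\dc w\we\om^{n-2}$ on the three blocks are
\begin{equation}\label{blocks}
x_1=w''-3mw',\qquad x_2=w''+(3+r)w',\qquad rw'.
\end{equation}

Take $w'=\exp(-1/(1-r^2))$ for $|r|<1$ and $w'=0$ otherwise. Then $w$ is a smooth
nonconstant function on $\mathbb P^n$. Put $x_3=-x_1-mx_2$. Since
$w''=-2rw'/(1-r^2)^2$ for $|r|<1$, on $W$ we get
$$rw'=\epsilon(r)\,x_3,\qquad\epsilon(r):=\frac{(1-r^2)^2}{2(m+1)-m(1-r^2)^2}.$$
The function $\epsilon$ is smooth and nonnegative near $W$, and vanishes only for
$r=\pm1$.

The function $b(x)=x/(e^x-1)$ is smooth and positive, and $b(x)+x=e^xb(x)$. Let
$\Phi$ be a smooth $(n-1,n-1)$-form, positive definite outside $W$, such that on $W$
the form $(n-1)\Phi$ has the eigenvalues
$$b(x_1),\qquad b(x_2),\qquad\epsilon(r)b(x_3)$$
on the three blocks. Adding $\dc w\we\om^{n-2}$ to $\Phi$ multiplies them by
$e^{x_1},e^{x_2},e^{x_3}$ and changes nothing outside $W$. Since $x_1+mx_2+x_3=0$, the
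forms $\Phi$ and $\Phi+\dc w\we\om^{n-2}$ are semipositive and have the same
determinant. It vanishes exactly on $\{r=\pm1\}$.

Finally let $\rho$ be a smooth function equal to $r^2$ on $W$. By \eqref{blocks}, the
third eigenvalue of $(n-1)\dc\rho\we\om^{n-2}$ is $2r^2$ there. So
$\Phi+\delta\,\dc\rho\we\om^{n-2}$ is positive definite on $\mathbb P^n$ for small
$\delta>0$. Call this form $\om_0^{n-1}$. Then $-\delta\rho$ and $w-\delta\rho$ solve
\eqref{MA} with the same density.
\end{proof}

\begin{observation}\label{open}
Several cases are not covered here. The operators of \cite{CX} are only required to
dominate the determinant, which is weaker than dominating the $2$-Hessian. For
instance, our proof does not apply to the geometric mean of all $p$-fold sums of
eigenvalues when $2\leq p\leq n-2$. We also do not decide uniqueness in \eqref{MA} when
\eqref{AK} fails and $g$ is continuous and strictly positive. Lastly, Theorem
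\ref{stability} is proved by compactness and gives no explicit dependence of $\delta$
on $\varepsilon$.
\end{observation}

\begin{thebibliography}{FWW}

\bibitem[Bl]{Bl} Z. B\l ocki, {\it Uniqueness and stability for the complex
Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52
(2003), 1697--1701.

\bibitem[Bu]{Bu} N. Buchdahl, {\it On compact K\"ahler surfaces}, Ann. Inst. Fourier 49
(1999), 287--302.

\bibitem[Ca]{Ca} E. Calabi, {\it On K\"ahler manifolds with vanishing canonical class},
in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 78--89.

\bibitem[CX]{CX} J. Cheng, Y. Xu, {\it Viscosity solution to complex Hessian equations
on compact Hermitian manifolds}, J. Funct. Anal. 289 (2025).

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, {\it User's guide to viscosity
solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27
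(1992), 1--67.

\bibitem[DG]{DG} {\it An $m$-Hessian approach to the degenerate Gauduchon conjecture},
preprint, arXiv:2612.43255.

\bibitem[Di]{Di} S. Dinew, {\it Uniqueness in $\mathcal E(X,\omega)$}, J. Funct. Anal.
256 (2009), 2113--2122.

\bibitem[DK]{DK} S. Dinew, S. Ko\l odziej, {\it Pluripotential estimates on compact
Hermitian manifolds}, Adv. Lect. Math. 21 (2012), 69--86.

\bibitem[DL]{DL} S. Dinew, C. H. Lu, {\it Mixed Hessian inequalities and uniqueness in
the class $\mathcal E(X,\omega,m)$}, Math. Z. 279 (2015), 753--766.

\bibitem[FS]{FS} J. E. Forn\ae ss, N. Sibony, {\it Harmonic currents of finite energy and
laminations}, Geom. Funct. Anal. 15 (2005), 962--1003.

\bibitem[FWW]{FWW} J. Fu, Z. Wang, D. Wu, {\it Form-type Calabi--Yau equations}, Math.
Res. Lett. 17 (2010), 887--903.

\bibitem[Ga]{Ga} P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e nulle}, C. R.
Acad. Sci. Paris 285 (1977), 387--390.

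\bibitem[GL]{GL} V. Guedj, C. H. Lu, {\it Quasi-plurisubharmonic envelopes 3: Solving
Monge--Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. 800 (2023),
259--298.

\bibitem[GP]{GP} B. Guo, D. H. Phong, {\it On $L^\infty$ estimates for fully non-linear
partial differential equations}, Ann. of Math. 200 (2024), 365--398.

\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, {\it The equivalence of viscosity and
distributional subsolutions for convex subequations -- a strong Bellman principle},
Bull. Braz. Math. Soc. 44 (2013), 621--652.

\bibitem[JY]{JY} J. Jost, S.-T. Yau, {\it A nonlinear elliptic system for maps from
Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta
Math. 170 (1993), 221--254.

\bibitem[Ko1]{Ko1} S. Ko\l odziej, {\it The complex Monge--Amp\`ere equation}, Acta Math.
180 (1998), 69--117.

\bibitem[Ko2]{Ko2} S. Ko\l odziej, {\it The Monge--Amp\`ere equation on compact K\"ahler
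manifolds}, Indiana Univ. Math. J. 52 (2003), 667--686.

\bibitem[KN1]{KN1} S. Ko\l odziej, N. C. Nguyen, {\it Weak solutions to the complex
Monge--Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015), 141--158.

\bibitem[KN2]{KN2} S. Ko\l odziej, N. C. Nguyen, {\it Stability and regularity of
solutions of the Monge--Amp\`ere equation on Hermitian manifolds}, Adv. Math. 346
(2019), 264--304.

\bibitem[La]{La} A. Lamari, {\it Courants k\"ahl\'eriens et surfaces compactes}, Ann.
Inst. Fourier 49 (1999), 263--285.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, {\it Fully non-linear elliptic equations on compact
Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem[TW1]{TW1} V. Tosatti, B. Weinkove, {\it The complex Monge--Amp\`ere equation on
compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010), 1187--1195.

\bibitem[TW2]{TW2} V. Tosatti, B. Weinkove, {\it The Monge--Amp\`ere equation for
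$(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc.
30 (2017), 311--346.

\bibitem[TW3]{TW3} V. Tosatti, B. Weinkove, {\it Hermitian metrics, $(n-1,n-1)$ forms and
Monge--Amp\`ere equations}, J. Reine Angew. Math. 755 (2019), 67--101.

\bibitem[Zh]{Zh} D. Zhang, {\it Hessian equations on closed Hermitian manifolds}, Pacific
J. Math. 291 (2017), 485--510.

\end{thebibliography}
\end{document}
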